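\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\title{Alternating Subgroups of $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no almost simple group with socle $E_8(q)$ has a maximal subgroup with socle $\Alt(7)$, and that none has a maximal subgroup with socle $\Alt(6)$ unless $q$ is a power of $3$. Together with work of Craven and Pachera, this shows that an alternating socle of a maximal subgroup of a group of type $F_4$, $E_6$, ${}^2\!E_6$, $E_7$ or $E_8$ must be $\Alt(6)$, and that the group must be of type $E_7$ in characteristic at least $5$ or of type $E_8$ in characteristic $3$.
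\end{abstract}

What remains of the maximal subgroup problem for the finite exceptional groups of Lie type is to decide the fate of a list of small almost simple groups. The alternating groups were taken up by Craven \cite{craven}, following work of Litterick \cite{litterick}. He eliminated every degree other than $6$ and $7$, mostly by finding a fixed vector in the minimal or adjoint module. The surviving embeddings include some that exist and fix no vector, so a different method is needed for them.

For $E_8$ in characteristic $p$, the main theorem of \cite{craven} leaves seven cases: $\Alt(6)$ with $p=2$, $p=3$ or $p\geq 7$, and $\Alt(7)$ with $p=3$, $p=5$, $p=7$ or $p\geq 11$. We remove six of them. In combination with what is known for the other types, this gives the following.

\begin{thm}\label{thm:summary}
Let $\bar G$ be an almost simple group with socle $F_4(q)$, $E_6(q)$, ${}^2\!E_6(q)$, $E_7(q)$ or $E_8(q)$, where $q$ is a power of $p$. If $\bar G$ has a maximal subgroup $M$ with $F^*(M)\cong\Alt(n)$, $n\geq 5$, then $n=6$ and one of the following holds:
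\begin{enumerate}
\item the socle of $\bar G$ is $E_7(q)$ and $p\geq 5$;
\item the socle of $\bar G$ is $E_8(q)$ and $p=3$.
\end{enumerate}
\end{thm}

We do not decide the two remaining cases. The new part of Theorem \ref{thm:summary} is the statement for $E_8$. It comes from two results on the algebraic group $G$ of type $E_8$, which also apply over $\C$. Recall that a finite subgroup $H$ is \emph{strongly imprimitive} if it lies in a proper, closed, positive-dimensional subgroup of $G$ that is stable under those automorphisms of $G$ that normalize $H$ (see Section \ref{sec:prelim}).

\begin{thm}\label{thm:alt6}
Let $H\cong\Alt(6)$ be a subgroup of $G$.
\begin{enumerate}
\item If $p=0$ or $p\geq 7$, and $H$ fixes no non-zero vector of $\Lie(G)$, then either $H$ is strongly imprimitive or $C_G(H)\cong\Alt(5)$.
\item If $p=2$ then $H$ cannot act on $\Lie(G)$ with the composition factors left open in \cite{craven}.
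\end{enumerate}
\end{thm}

The second alternative in the first part does occur, inside Borovik's group $(\Alt(5)\times\Sym(6)).2$. For $\Alt(7)$ there is no such exception.

\begin{thm}\label{thm:alt7}
Let $H\cong\Alt(7)$ be a subgroup of $G$, acting on $\Lie(G)$ with any of the five sets of composition factors left open in \cite{craven}. Then $H$ is strongly imprimitive.
\end{thm}

Since \cite{craven} appeared, Pachera \cite{pachera} has dealt with $\Alt(6)$ in $F_4$ and $E_6$ for $p\geq 7$, and Craven \cite{cravenF4} has determined all maximal subgroups in types $F_4$, $E_6$ and ${}^2\!E_6$. None of these has an alternating socle. For $E_7$, \cite[Theorem 1.1]{cravenE7} removes $\Alt(7)$ and leaves only $\Alt(6)$ with $p\geq 5$. Ongoing work of Craven on $E_8(q)$ is referred to in \cite{bfl}; we have not seen it, and we know of no available proof for any of the six cases treated here. Over $\C$, embeddings of alternating groups were studied by Frey \cite{frey1998,frey2016} and by Frey and Ryba \cite{freyryba}, who leave some conjugacy questions unsettled.

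\bigskip

Our method is to start from the point stabilizer $\Alt(4)$, whose connected centralizer is $G_2G_2$ or $G_2A_2$ in all cases that actually occur. In the first case each $\Alt(4)$ lies in a canonical subgroup $\PGL_2$. We show that the Lie algebras of these subgroups span a subalgebra of dimension at most $15$. (Proving imprimitivity by finding an invariant subalgebra is an idea that Craven \cite{cravenE7}, following Ryba, implements by computer.) In the second case $\Alt(6)$ is obtained from $\Alt(5)$ by choosing one element of $G_2\times\PGL_3$. The eigenvalues of an operator on a $17$-dimensional space then force this element to be very symmetric. Here we use the existence of Borovik's group \cite{borovik,cg1993} and a result of Hitchin \cite{hitchin} on the Mukai--Umemura threefold. The new arguments need no computer, although the reduction in \cite{craven} does.

Section \ref{sec:prelim} fixes notation and records the cases to be considered. Sections \ref{sec:alt4} and \ref{sec:alt5} study subgroups $\Alt(4)$ and $\Alt(5)$, and Sections \ref{sec:alt6} and \ref{sec:alt7} apply the results to $\Alt(6)$ and $\Alt(7)$.

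\section{Notation and preliminary results}\label{sec:prelim}

Let $k$ be $\C$ if $p=0$ and $\bar{\mathbb F}_p$ otherwise. Let $G=E_8(k)$ and $\g=\Lie(G)$, and write $\chi$ for the (Brauer) character of $\g$. Fixed points are denoted by superscripts, and $\omega$ is a primitive cube root of unity. Let $\Gamma$ be the group of abstract automorphisms of $G$ generated by the inner automorphisms and, if $p>0$, the standard Frobenius map. Stability in the definition of strong imprimitivity refers to $N_\Gamma(H)$. We have $E_8(q)=G^\sigma$ for some $\sigma\in\Gamma$, and every automorphism of $E_8(q)$ is induced by an element of $\Gamma$ commuting with $\sigma$.

We name the following permutations.
\begin{center}
\begin{tabular}{cccc}
\hline Label & Permutation & Label & Permutation\\ \hline
$s$ & $(1,2)(4,5)$ & $v$ & $(1,2,3,4)(5,6)$\\
$t$ & $(1,2)(5,6)$ & $x$ & $(1,2,3)$\\
$u$ & $(1,2,3,4,5)$ & $y$ & $(1,2,3)(4,5,6)$\\ \hline
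\end{tabular}
\end{center}
We write $A$ for the alternating group on $\{1,2,3,4\}$, $V$ for its normal four-group, and $L$ for the alternating group on $\{1,\dots,5\}$.

We use some standard facts about semisimple elements \cite{cg1987,steinberg}. Those of order $2$, $3$ and $5$ with traces $-8$, $-4$ and $-2$ respectively have centralizers $D_8$, $A_8$ and $A_4A_4$. Any two commuting semisimple elements lie in a common torus. The cocharacter lattice of a maximal torus is given its usual form, with coroots of norm $2$.

Our starting point is the following result. Simple modules are labelled by their dimensions.

\begin{prop}[Craven {\cite[Theorems 1, 3, 4 and Section 6]{craven}}]\label{prop:list}
Suppose that $M$ is maximal in an almost simple group with socle $E_8(q)$, and that $H=F^*(M)\cong\Alt(n)$ with $n\geq5$. Then either $(n,p)=(6,3)$ or, up to an automorphism of $H$, the composition factors of $H$ on $\g$ appear in Table \ref{tab:cases}. If $p=0$ or $p\geq7$, every subgroup $\Alt(6)$ of $G$ with no non-zero fixed vector on $\g$ appears in one of rows 1--4.
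\end{prop}

\begin{table}[ht]
\centering
\begin{tabular}{ccclcc}
\hline Row & $n$ & $p$ & Composition factors & $\chi(x)$ & $\chi(y)$\\ \hline
1 & 6 & $0,\geq7$ & $10^{10},9^6,8_1^4,8_2^4,5_1^6$ & $14$ & $-4$\\
2 & 6 & $0,\geq7$ & $10^{10},9^6,8_1^4,8_2^4,5_1^3,5_2^3$ & $5$ & $5$\\
3 & 6 & $0,\geq7$ & $10^8,9^8,8_1^6,8_2^6$ & $-4$ & $-4$\\
4 & 6 & $0,\geq7$ & $10^8,9^4,8_1^7,8_2^7,5_1^2,5_2^2$ & $-4$ & $-4$\\
5 & 6 & $2$ & $8_1^6,8_2^6,4_1^{16},4_2^{16},1^{24}$ & $-4$ & $-4$\\ \hline
6 & 7 & $0,\geq11$ & $35^4,15^4,14_1^2,10,10^*$ & $14$ & $-4$\\
7 & 7 & $7$ & $35^4,14_1^2,10^6,5^4$ & $14$ & $-4$\\
8 & 7 & $7$ & $35^3,21,14_1,14_2^2,10^7,5^2$ & $5$ & $5$\\
9 & 7 & $5$ & $35^4,15^4,10,10^*,8^2,6^2$ & $14$ & $-4$\\
10 & 7 & $3$ & $15^4,13^6,(10,10^*)^5,1^{10}$ & -- & --\\ \hline
\end{tabular}
\caption{The open cases. Involutions have trace $-8$ whenever $p\neq2$.}\label{tab:cases}
\end{table}

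The next lemma uses only the usual quadratic form on a toral $3$-subgroup (compare \cite{griess}), and we do not claim it as new.

\begin{lem}\label{lem:pure}
If $p\neq3$, then $G$ has no elementary abelian subgroup of order $9$ whose non-identity elements all have trace $-4$.
\end{lem}
\begin{proof}
Such a subgroup lies in a maximal torus, so is generated by $\lambda(\omega)$ and $\mu(\omega)$ for cocharacters $\lambda,\mu$. The class with centralizer $A_8$ is represented by a fundamental coweight of norm $8$. The norm modulo $3$ depends only on the Weyl orbit of the element, so $\lambda$, $\mu$ and $\lambda\pm\mu$ all have norm $2$ modulo $3$. The parallelogram law now gives $4\equiv8\pmod 3$, which is false.
\end{proof}

To pass from the algebraic group to the finite groups we use the following.

\begin{lem}\label{lem:notmax}
Let $H\cong\Alt(n)$ be a subgroup of $G$, with $n=6$ or $7$.
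\begin{enumerate}
\item If $p\neq2,3$ and $C_G(H)$ is isomorphic to a non-trivial subgroup of $\Sym(4)$, then $H$ is strongly imprimitive.
\item Suppose that $p$ is an odd prime and $(n,p)\neq(6,3)$. If $H$ is strongly imprimitive or $C_G(H)\cong\Alt(5)$, then $H\neq F^*(M)$ for every maximal subgroup $M$ of an almost simple group $\bar G$ with socle $G^\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
For the first part, let $Z$ be the last non-trivial term of the derived series of $C_G(H)$. It is generated by two commuting semisimple elements. Hence $C_G(Z)$ contains a maximal torus, and it is a proper, $N_\Gamma(H)$-stable overgroup of $H$.

For the second, suppose that $H=F^*(M)$. A proper non-trivial subgroup of $G^\sigma$ normalized by $M$ has normalizer exactly $M$, and so contains $H$. Let $X$ be a proper, connected, positive-dimensional, $N_\Gamma(H)$-stable subgroup. Then $X^\sigma\neq1$ as $q>2$. Also $X^\sigma\neq G^\sigma$, since $X$ stabilizes $\Lie(X)$ and $G^\sigma$ is irreducible on $\g$. Thus $H\leq X^\sigma\leq M$. But the non-abelian composition factors of $X^\sigma$ are of Lie type in characteristic $p$, and $H$ is not.

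If $C_G(H)\cong\Alt(5)$ then $C_G(H)^\sigma\neq1$, because every automorphism of $\Alt(5)$ has a non-trivial fixed point. This subgroup is normalized by $M$ and does not contain $H$, again a contradiction.
\end{proof}

Finally we recall Larsen's correspondence \cite[Appendix A]{griessryba} (see also \cite{adl}).

\begin{lem}\label{lem:larsen}
Let $p>0$ and let $K$ be a finite group of order prime to $p$. Reduction modulo $p$ induces a bijection from the conjugacy classes of homomorphisms $K\to E_8(\C)$ to those of homomorphisms $K\to G$.
\end{lem}

Being given by reduction, this bijection preserves kernels and the character on $\g$, and it commutes with restriction to subgroups of $K$.

\section{$\Alt(4)$}\label{sec:alt4}

In this section $p\neq2$, and $A$ is embedded in $G$ so that its involutions have trace $-8$. Then $\dim\g^V=56$, and $C_G(V)^\circ=J_1J_2$ is of type $D_4D_4$, with $J_i\cong\mathrm{Spin}_8$ and $Z(J_1)=Z(J_2)=V$. The other three eigenspaces of $V$ on $\g$ are tensor products of $8$-dimensional modules for $J_1$ and $J_2$, and $x$ permutes them cyclically. Graph automorphisms of $J_i$ act non-trivially on $V$. Hence an element of $C_G(V)$ lies in $J_1J_2$ unless it interchanges $J_1$ and $J_2$.

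The element $x$ induces a graph automorphism of order $3$ on each $J_i$. Put $K_i=C_{J_i}(x)$. There are two kinds of such automorphism \cite[Sections 4.7 and 4.9]{gls}.
\begin{itemize}
\item For the standard one, $K_i\cong G_2$. It acts on each $8$-dimensional module as $W\oplus k$, where $W$ is simple of dimension $7$.
\item For the other, if $p\neq3$ then $K_i\cong\PGL_3$, acting on each $8$-dimensional module as on $\Lie(K_i)$. If $p=3$, this automorphism is the product of the standard one with a long root element of $G_2$.
\end{itemize}
We say that $A$ has \emph{type $G_2G_2$} if both automorphisms are standard. If $p\neq3$, we say that $A$ has \emph{type $G_2A_2$} if just one is standard, and we take it to be the first.

\begin{lem}\label{lem:types}
\begin{enumerate}
\item If $p\neq3$ then $A$ has type $G_2G_2$ when $\chi(x)=14$, and type $G_2A_2$ when $\chi(x)=5$.
\item If $p=3$ and $x$ has more than seven Jordan blocks of size $1$ on $\g$, then $A$ has type $G_2G_2$.
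\item In type $G_2G_2$ we have $C_G(A)^\circ=K_1K_2$ and $\dim\g^x=92$.
\item In type $G_2A_2$ we have $C_G(A)=K_1\times K_2$. The $\omega$-eigenspace $N$ of $x$ on $\g^V$ is $W\oplus S^3(E)$, where $\dim E=3$, $K_2=\PGL(E)$, and $K_2$ acts through matrices of determinant $1$.
\end{enumerate}
\end{lem}
\begin{proof}
The three $64$-dimensional eigenspaces form a free $k\langle x\rangle$-module. If $p\neq3$ then $(248+2\chi(x))/3=\dim\g^x=64+\dim K_1+\dim K_2$, which gives (1).

Let $p=3$. Under a subgroup $A_1^4$, the module $\Lie(J_i)$ is the sum of four copies of $\mathfrak{sl}_2$ and of $2\otimes2\otimes2\otimes2$. The standard automorphism centralizes the first factor, a long root subgroup of $G_2$, and permutes the other three. It therefore has blocks $3^7,1^7$. Its product with a root element of the first factor has blocks $3^8,2^2$. This gives (2), and (3) follows in all characteristics.

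In type $G_2A_2$ an element of $C_G(A)$ cannot interchange $J_1$ and $J_2$, so lies in $J_1J_2$. As $x$ fixes no non-trivial element of $J_1\cap J_2=V$, we get $C_G(A)=K_1\times K_2$. The eigenspaces of $x$ on $\Lie(J_1)$ are $\Lie(K_1),W,W$, and those on $\Lie(J_2)$ are $\Lie(K_2),S^3(E),S^3(E^*)$.
\end{proof}

The next lemma places $A$ inside the first factor of the well-known subgroup $A_1G_2G_2$.

\begin{lem}\label{lem:XA}
Suppose that $A$ has type $G_2G_2$, and put $K=K_1K_2$ and $X_A=C_G(K)^\circ$. Then $X_A\cong\PGL_2$, $A\leq X_A$ and $\Lie(X_A)=\g^K$. In units of a root of $X_A$, the weights of $X_A$ on $\g$ are $0,\pm1,\pm2$, and $0$ has multiplicity $92$.
\end{lem}
\begin{proof}
The group $K$ has no trivial composition factor on $\g^V$, and fixes exactly a line in each of the other eigenspaces. So $\dim\g^K=3$.

Let $1\neq z\in V$. On the natural module for the $D_8$ subgroup $C_G(z)$, the group $K$ acts as $7\oplus7\oplus1\oplus1$. It is therefore centralized by a one-dimensional torus $T_z$, the image of the cocharacter $(2,0,\dots,0)$. This torus contains $z$, and its weights on $\g$ are $0,\pm1,\pm2$, with $0$ of multiplicity $92$. The other two involutions of $V$ act as reflections on $1\oplus1$, so they invert $T_z$. Hence the three lines $\Lie(T_z)$ span $\g^K$, and $\Lie(X_A)=\g^K$. Now $X_A$ is a connected $3$-dimensional group containing $V$, and it is not soluble since it contains an element inverting a torus. Thus $X_A\cong\PGL_2$, with maximal torus $T_z$.

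Finally, $x$ normalizes $X_A$, so $x=x_0c$ with $x_0\in X_A$, $c\in C_G(X_A)$ and $c^3=1$. As $c$ centralizes $V$ and $K$, it lies in $C_{J_1J_2}(K)=V$. Hence $c=1$.
\end{proof}

The key point is that the line $\Lie(X_A)^x$ depends only on $x$, and not on $A$.

\begin{lem}\label{lem:line}
If $A$ has type $G_2G_2$, then the fixed space of $C_G(x)^\circ$ on $\g$ is the line $\Lie(X_A)^x$.
\end{lem}
\begin{proof}
Put $C=C_G(x)^\circ$. It contains $K$, and it contains $x$ because $x$ lies in a connected abelian subgroup of $X_A$. So $\g^C\subseteq\Lie(X_A)^x$, and it suffices to show that $C$ centralizes a one-dimensional subgroup of $X_A$. If $p\neq3$ then $x$ lies in a maximal torus $T$ of $X_A$. No non-zero weight of $T$ on $\g$ is divisible by $3$, so $C=C_G(T)$.

Let $p=3$, and write $x=\xi(1)$, where $\xi:k\to X_A$ is a root subgroup for a maximal torus $T$ of $X_A$. Let $P=QC_G(T)$ be the parabolic subgroup of $G$ given by the non-negative weights of $T$. Let $Q_2$ be the product of the root subgroups of weight $2$. Then $Q_2$ is central in $Q$, and $P$ acts linearly on the vector group $Q/Q_2$. Since $x\in Q$,
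\[ \dim C_P(x)\geq\dim P-\dim Q=92=\dim\g^x\geq\dim C,\]
and so $C\leq P$.

By $T$-equivariance, the root coordinates of $\xi(a)$ of weight $i$ are multiples of $a^i$. The same holds for the conjugates of $\xi$ by $C_G(T)$. In particular $\xi$ is linear modulo $Q_2$. Hence for $c\in C$ the map $f(a)=\xi(a)^{-1}c\xi(a)c^{-1}$ takes values in $Q_2$, and it is additive as $Q_2$ is central in $Q$. By the commutator formula its coordinates are polynomials of degree at most $2$ in $a$. An additive polynomial of degree at most $2$ is linear, since $p=3$. As $f(1)$ is trivial, so is $f$. Thus $C$ centralizes $\xi(k)$.
\end{proof}

We can now glue the subgroups $X_A$ together.

\begin{prop}\label{prop:glue}
Suppose that $p\neq2$. Let $H\cong\Alt(n)$ be a subgroup of $G$, with $n=6$ or $7$, in which $A$ has type $G_2G_2$. Then $H$ lies in a proper, closed, connected subgroup $X$ that is stable under every element of $N_\Gamma(H)$ preserving the class of $3$-cycles.
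\end{prop}
\begin{proof}
For a $4$-subset $\Delta$ of $\{1,\dots,n\}$, let $X_\Delta$ be the subgroup attached to $\Alt(\Delta)$ by Lemma \ref{lem:XA}. Let $X$ be generated by all the $X_\Delta$. It is closed and connected, and it contains $H$. The stability statement holds because $X_\Delta=C_G(C_G(\Alt(\Delta))^\circ)^\circ$. We must show that $X\neq G$.

\medskip\noindent\textbf{Step 1: A linear map.}
Let $R$ be the sum-zero subspace of the permutation module, which has orthonormal basis $\varepsilon_1,\dots,\varepsilon_n$. Let $R_\Delta$ consist of the vectors of $R$ supported on $\Delta$. We regard $\Lambda^2R$ as a subalgebra of $\Lambda^2k^n=\mathfrak{so}_n$. Since $p\neq2$, the space $R_\Delta$ is non-degenerate and $\Lambda^2R_\Delta\cong\mathfrak{so}_3$.

Both $\Lambda^2R_\Delta$ and $\Lie(X_\Delta)$ afford the $3$-dimensional simple module for $\Alt(\Delta)$. Up to scalars, this module has only one invariant alternating product. There is therefore a unique $\Alt(\Delta)$-equivariant isomorphism of Lie algebras
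\[\theta_\Delta:\Lambda^2R_\Delta\to\Lie(X_\Delta).\]
By uniqueness, $h\theta_\Delta=\theta_{h\Delta}h$ for $h\in H$.

For distinct $i,j,l$ put $w_{ijl}=(\varepsilon_j-\varepsilon_i)\wedge(\varepsilon_l-\varepsilon_i)$, which is alternating in the indices. If $\Delta\supset\{1,2,3\}$, then $\theta_\Delta(w_{123})$ lies on the line of Lemma \ref{lem:line}. This line is stabilized by $N_H(\langle x\rangle)$, so it is centralized by the derived subgroup of that group. The derived subgroup contains the alternating group on $\{4,\dots,n\}$, which is transitive on these points. Hence $\theta_\Delta(w_{123})$ is independent of $\Delta$, and the same holds for every $w_{ijl}$.

The vectors $b_{ij}=w_{nij}$ with $i<j<n$ form a basis of $\Lambda^2R$. Define $\theta:\Lambda^2R\to\g$ by sending $b_{ij}$ to its common image under the $\theta_\Delta$. For $i,j,l<n$, the relation $w_{ijl}=b_{ij}+b_{jl}+b_{li}$ holds inside $\Lambda^2R_{\{i,j,l,n\}}$. It follows that $\theta$ extends every $\theta_\Delta$.

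\medskip\noindent\textbf{Step 2: $\theta$ is a homomorphism.}
The alternating map $\beta(a,b)=\theta[a,b]-[\theta a,\theta b]$ vanishes when $a$ and $b$ lie in the same $\Lambda^2R_\Delta$. In particular $\beta(b_{ij},b_{il})=0$. For distinct $i,j,l,m<n$ we therefore have
\[0=\beta(w_{ijl},w_{ijm})=\beta(b_{im},b_{jl})+\beta(b_{il},b_{mj}).\]
Permuting $j,l,m$ cyclically, we see that any two of $\beta(b_{ij},b_{lm})$, $\beta(b_{il},b_{mj})$ and $\beta(b_{im},b_{jl})$ sum to zero. As $p\neq2$, all three vanish, and $\beta=0$.

\medskip\noindent\textbf{Step 3: $X$ stabilizes the image of $\theta$.}
Since $R=R_\Delta\oplus R_\Delta^\perp$, the $\Lambda^2R_\Delta$-module $\Lambda^2R$ is a sum of trivial and adjoint modules. By Step 2, the image of $\theta$ is thus a sum of images of $\Lie(X_\Delta)$-homomorphisms $Y\to\g$, where $Y$ is the trivial or the adjoint module for $X_\Delta$.

For each such $Y$, these homomorphisms form an $X_\Delta$-module annihilated by $\Lie(X_\Delta)$. Its weights are therefore multiples of $p$. A non-zero homomorphism is injective and $Y$ has $0$ as a weight, so these weights also lie between $-2$ and $2$. Hence they are all $0$, and every such homomorphism is $X_\Delta$-equivariant.

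So $X$ stabilizes a non-zero subspace of $\g$ of dimension at most $\binom{n-1}2\leq15$, and $X\neq G$.
\end{proof}

\section{$\Alt(5)$}\label{sec:alt5}

In this section $p=0$ or $p\geq7$, and $L$ is embedded in $G$ with $\chi(s)=-8$, $\chi(x)=5$ and $\chi(u)=-2$. Thus $A$ has type $G_2A_2$ and $\dim\g^L=3$. Put $S=C_G(L)\leq K_1\times K_2$. It will turn out that $L$ comes from the subgroup $\PGL_2\times\Sym(5)$ of \cite{liebeckseitz}. Over $\C$ such subgroups $\Alt(5)$ are classified in \cite{frey1998}, but we need the position of $S$ in $K_1\times K_2$, so we give proofs.

\begin{lem}\label{lem:S}
The group $S$ is isomorphic to $\PGL_2$. It acts irreducibly on $W$, and it projects isomorphically onto a subgroup $\SO(E)$ of $K_2$. The components in $K_1$ and $K_2$ of a coroot of $S$ have norms $56$ and $24$.
\end{lem}
\begin{proof}
As $p\nmid|L|$, the group $S^\circ$ is reductive of dimension $3$. Let $\lambda=\lambda_1+\lambda_2$ be a cocharacter of $S^\circ$, where $\lambda_i$ lies in $K_i$ and has norm $Q_i$, and put $Q=Q_1+Q_2$. For an $S^\circ$-module $Y$, let $\iota(Y)$ be the sum of the squares of the weights of $\lambda$ on $Y$.

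On a subsystem subalgebra of rank $8$ whose factors all have Coxeter number $h$, the value of $\iota$ is $2hQ$. Thus $\iota(\g)=60Q$, $\iota(\g^u)=10Q$ and $\iota(\g^V)=12Q$. If $\epsilon$ is a non-trivial character of $V$, its eigenspace $\g_\epsilon$ therefore has $\iota(\g_\epsilon)=16Q$. The natural module for $J_i$ has $\iota=2Q_i$, and $\iota(\Lie(J_1))=12Q_1$. This gives $\iota(W)=2Q_1$ and $\iota(\g^A)=8Q_1+2Q_2$.

The characters of $L$ satisfy $1_{\langle u\rangle}{\uparrow^L}+1_A{\uparrow^L}=2\cdot1_L+\epsilon{\uparrow^L}$. By Frobenius reciprocity, $\iota(\g^u)+\iota(\g^A)=2\iota(\g^L)+\iota(\g_\epsilon)$, that is,
\begin{equation}\label{eq:Q}
Q_1=2Q_2+\iota(\g^L).
\end{equation}
If $S^\circ$ were a torus, we could choose $\lambda\neq0$ with $\lambda_2=0$, and \eqref{eq:Q} would give $Q=0$. So $S^\circ$ has type $A_1$. Let $\lambda$ be a coroot, so that $Q_1=2Q_2+8$. The weights of $\lambda$ on $W$ are $0,\pm a,\pm b,\pm(a+b)$ for some $a,b\geq0$, and $Q_1=2(a^2+ab+b^2)$.

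Suppose that $\lambda_2$ has zero differential. Then $d\lambda(1)$ is a non-zero semisimple element of $\g$ centralized by $L$ and $K_2$. Since $p$ is $0$ or good, its centralizer is a proper Levi subgroup \cite{steinberg}. The connected centre of this Levi subgroup is a non-trivial torus of $S^\circ$ commuting with $K_2$, and so $S^\circ\leq K_1$. Now $Q_1=8$, so $\{a,b\}=\{0,2\}$ and $\lambda$ is twice a coroot of $G$. Hence $L$ lies in a subgroup $E_7$, and $S^\circ$ is the root $\SL_2$ centralizing it. But the coroot of that group has norm $2$, a contradiction.

The weights of $\lambda$ on $E$ are therefore $1,0,-1$ or $2,0,-2$, so $Q_2=6$ or $24$. In the first case $a^2+ab+b^2=10$, which has no solution. In the second $a^2+ab+b^2=28$, so $\{a,b\}=\{2,4\}$. Thus $W$ and $E$ are the simple modules of highest weights $6$ and $2$. By Schur's lemma $S^\circ$ has trivial centralizer in $K_1\times K_2$, whence $S=S^\circ$.
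\end{proof}

\begin{lem}\label{lem:tau}
Suppose that $p=0$. Then $C_G(S)\cong\Sym(5)$, and the embeddings of $\Alt(5)$ with the given character are all conjugate. The transposition $\tau=(1,2)$ of $C_G(S)$ centralizes $K_1$, and acts on $K_2$ as the inverse-transpose map, with fixed group $\SO(E)$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:S}, $S$ fixes no non-zero vector in $\Lie(K_1)$, $\Lie(K_2)$, $W$, $S^3(E)$ or $(W\oplus k)\otimes\Lie(K_2)$. Hence $\g^S=0$. So $S$ corresponds to a distinguished nilpotent orbit, whose component group is $C_G(S)$. This group contains $L$, and the only orbit with insoluble component group is $E_8(a_7)$, for which it is $\Sym(5)$ \cite[Section 13.1]{carter}. Thus $S$ is unique up to conjugacy, $L$ is the derived subgroup of $C_G(S)$, and all automorphisms of $L$ are induced in $G$.

The element $\tau$ normalizes each $K_i$ and centralizes the projection of $S$ to it. It is therefore trivial on $K_1$, and is either trivial or inverse-transpose on $K_2$. It inverts $x$, so it interchanges the non-isomorphic modules $S^3(E)$ and $S^3(E^*)$, and cannot be trivial on $K_2$.
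\end{proof}

\section{$\Alt(6)$}\label{sec:alt6}

We go through rows 1--5 of Table \ref{tab:cases}. Only row 2 needs further work.

\begin{prop}\label{prop:easy6}
There is no subgroup $\Alt(6)$ of $G$ as in rows 3, 4 or 5. A subgroup as in row 1 is strongly imprimitive.
\end{prop}
\begin{proof}
For the first statement, apply Lemma \ref{lem:pure} to a Sylow $3$-subgroup. In row 1 the group $A$ has type $G_2G_2$. The centralizers of $x$ and $y$ have different dimensions, so $N_\Gamma(H)$ preserves the class of $3$-cycles, and Proposition \ref{prop:glue} applies.
\end{proof}

\begin{prop}\label{prop:row2}
Suppose that $p=0$ or $p\geq7$, and let $H\cong\Alt(6)$ be as in row 2. Then $C_G(H)$ is isomorphic to $\Alt(4)$, $\Sym(4)$ or $\Alt(5)$.
\end{prop}
\begin{proof}
We have $\chi(u)=-2$ and $\chi(v)=0$, so Section \ref{sec:alt5} applies to $L\leq H$. Since $\g^H=0$, the group $C_G(H)$ is a finite subgroup of $S\cong\PGL_2$. It has no non-trivial unipotent element, since Springer's equivariant isomorphism would turn one into a non-zero $H$-fixed nilpotent element of $\g$. It is therefore enough to show that $C_G(H)$ contains $\Alt(4)$. By Lemma \ref{lem:larsen}, applied to $H$ and to $H\times\Alt(4)$, we may assume that $k=\C$. Since $H=\langle L,t\rangle$, we seek a subgroup $\Alt(4)$ of $S$ commuting with $t$.

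\medskip\noindent\textbf{Step 1: The element $t$.}
The elements $t$ and $\tau$ induce the same automorphism of $A$. So $t=\tau\kappa$ with $\kappa=(\kappa_1,\kappa_2)\in K_1\times K_2$. Represent $\kappa_2$ by a matrix $B$ of determinant $1$, in an orthonormal basis of $E$, and let $\hat B$ be its action on $S^3(E)$. From $t^2=1$ and Lemma \ref{lem:tau} we get that $\kappa_1^2=1$ and that $B$ is symmetric.

The fixed space of $\langle A,t\rangle\cong\Sym(4)$ on $\g$ has dimension $(248-9\cdot8+8\cdot5)/24=9$, so $\kappa_1\neq1$. Thus $\kappa_1$ is an involution of $G_2$. Its eigenspaces on $W$ for $1$ and $-1$ have dimensions $3$ and $4$.

Choose a maximal compact subgroup $G_c$ containing $H$. The groups $S$, $K_1$, $K_2$ and $C_G(S)$ are the complexifications of their intersections with $G_c$, so $\tau,\kappa\in G_c$. Hence $W$ and $E$ have real forms, invariant under $S\cap G_c=\SO(3)$, for which $\kappa_1$ is real orthogonal and $B$ is unitary. The real and imaginary parts of a symmetric unitary matrix are commuting real symmetric matrices. So we may choose a real orthonormal basis $x_1,x_2,x_3$ of $E$ in which $B=\mathrm{diag}(b_1,b_2,b_3)$, with $|b_i|=1$.

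\medskip\noindent\textbf{Step 2: An operator on $N$.}
Let $\psi$ be the linear character of $A$ with $\psi(x)=\omega$. Put $e=\frac1{12}\sum_{a\in A}\psi(a)^{-1}a$, so that $N=e\g$. Define operators on $N=W\oplus S^3(E)$ by
\[U=2est,\qquad D=2es\tau.\]
Then $U=D(\kappa_1\oplus\hat B)$, and $D$ commutes with $S$.

The eigenvalues of $U$ can be read from the character table of $H$. The character $\psi$ occurs once in each of $5_2$, $8_1$, $8_2$ and $9$, and does not occur in $5_1$ or $10$. On the $\psi$-line of a constituent with character $\phi$, the operator $U$ is the scalar $2\phi(est)$.

Now $st$ is a $3$-cycle on $\{4,5,6\}$. For $a\in\langle x\rangle$ the products $ast$ are one $3$-cycle and two conjugates of $y$. For $1\neq a\in V$ they have order $4$. The other six products are $5$-cycles. They form two $\langle x\rangle$-orbits, according to the value of $\psi(a)$, and conjugation by the odd permutation $(1,2)$ interchanges these orbits. Hence
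\[2\phi(est)=\tfrac16\bigl(\phi(x)-\phi(y)+3\phi(v)+3\omega\phi(u')+3\omega^2\phi(u'')\bigr),\]
where $u'$ and $u''$ represent the two classes of $5$-cycles. This is $1$ for $9$ and $-1$ for $5_2$. For $8_1$ and $8_2$ it is $\mu$ and $\bar\mu$ in some order, where $\mu=(-1+\sqrt{-15})/4$. So $U$ is diagonalizable, with eigenvalues
\begin{equation}\label{eq:eig}
1,\ -1,\ \mu,\ \bar\mu\quad\text{of multiplicities}\quad 6,\ 3,\ 4,\ 4.
\end{equation}

\medskip\noindent\textbf{Step 3: Determining $D$.}
Put $\mathbf q=x_1^2+x_2^2+x_3^2$. As an $S$-module, $S^3(E)$ is the sum of $\mathbf qE$ and the space of harmonic cubics, which we identify with $W$. Thus $D$ acts as a scalar $d_0$ on $\mathbf qE$, and as a matrix $(d_{ij})$ on $W\oplus W$, where the first summand is the one in $\Lie(J_1)$. By Lemma \ref{lem:tau}, the numbers $d_0$, $d_{11}$, $d_{22}$ and $d_{12}d_{21}$ are the same for all $H$ in row 2. We may therefore compute them from one example.

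There is a finite subgroup of $G$ with socle $\Alt(5)\times\Alt(6)$ that lies in no proper positive-dimensional closed subgroup \cite{borovik,cg1993}. Its normal subgroup $\Alt(6)$ must have finite centralizer, so it fixes no non-zero vector of $\g$, and it cannot be strongly imprimitive. By Propositions \ref{prop:list} and \ref{prop:easy6} it belongs to row 2.

In this example $\kappa$ commutes with a subgroup $\Alt(5)$ of $S$. This subgroup is perfect and irreducible on $E$, so $B$ is scalar and $\hat B=1$. Hence the eigenvalues of $U$ are $d_0$ (three times), together with those of
\[\begin{pmatrix}d_{11}&d_{12}\\d_{21}&d_{22}\end{pmatrix}\text{ (three times each)}\quad\text{and}\quad\begin{pmatrix}-d_{11}&d_{12}\\-d_{21}&d_{22}\end{pmatrix}\text{ (four times each)}.\]
By \eqref{eq:eig}, the second matrix has eigenvalues $\mu$ and $\bar\mu$, so it has trace $-1/2$ and determinant $1$. The first then has determinant $-1$, so it has eigenvalues $1$ and $-1$, and $d_0=1$. We conclude that
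\begin{equation}\label{eq:D}
d_0=1,\qquad d_{11}=\tfrac14,\qquad d_{22}=-\tfrac14,\qquad d_{12}d_{21}=\tfrac{15}{16},\qquad D^2=1.
\end{equation}

\medskip\noindent\textbf{Step 4: Two possibilities for $B$.}
We return to an arbitrary $H$. The projection $\rho:S^3(E)\to\mathbf qE$ along the harmonic cubics is $f\mapsto\frac1{10}\mathbf q\nabla^2f$. Therefore
\begin{equation}\label{eq:rho}
\rho\hat B(\mathbf qx_i)=\tfrac15b_i(b_1^2+b_2^2+b_3^2+2b_i^2)\,\mathbf qx_i.
\end{equation}
Let $z_1$ and $z_2$ be the first two elementary symmetric functions of the $b_i$. As $b_1b_2b_3=1$, we have
\[\tr\,\hat B=z_1^3-2z_1z_2+1,\qquad \tr(\rho\hat B)=\tfrac15(3z_1^3-8z_1z_2+6).\]
By \eqref{eq:D},
\[\tr\,U=\tfrac14\tr\,\kappa_1-\tfrac14\tr\,\hat B+\tfrac54\tr(\rho\hat B)=1+\tfrac12z_1(z_1^2-3z_2).\]
On the other hand $\tr\,U=1$ by \eqref{eq:eig}. Since $z_2=\bar z_1$, either $|z_1|=3$ or $z_1=z_2=0$. So either $B$ is scalar, or we may take $B=\mathrm{diag}(1,\omega,\omega^2)$.

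\medskip\noindent\textbf{Step 5: $B$ is scalar.}
Let $a=a_1+a_2\in\Lie(S)$, with $a_i\in\Lie(K_i)$, and write $(\,,)$ for the Killing form of $\g$. The sum of the six translates of $a$ under the cosets of $L$ in $H$ is fixed by $H$, so it is zero. Pairing it with $a$ gives $(a,a)+5(ta,a)=0$.

Here $t$ fixes $a_2$ and acts on $a_1$ as $\kappa_1$. By Lemma \ref{lem:S}, $(a_1,a_1)=\frac7{10}(a,a)$ and $(a_2,a_2)=\frac3{10}(a,a)$. Hence $(ta_1,a_1)=-\frac57(a_1,a_1)$. In terms of traces on $W$, this says that
\[\tr(\kappa_1a\kappa_1a)=-\tfrac57\tr(a^2).\]
Write $\kappa_1=2\pi-1$, where $\pi$ is the orthogonal projection onto a real $3$-space $\Pi$. Then
\[\tr(\kappa_1a\kappa_1a)=4\tr\bigl((\pi a\pi)^2\bigr)-4\tr(\pi a^2)+\tr(a^2).\]
Sum over an orthonormal basis of the real Lie algebra $\mathfrak{so}(3)$, and note that $\sum a^2$ is a scalar $-c$ on $W$. We obtain
\[4\sum\tr\bigl((\pi a\pi)^2\bigr)+12c-7c=5c.\]
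Each $\pi a\pi$ is real and skew-symmetric, so its square has non-positive trace. It follows that $\pi a\pi=0$ for all $a$.

Thus $\Pi$ is isotropic for all the alternating forms $(w,w')\mapsto\langle aw,w'\rangle$, where $\langle\,,\rangle$ is the inner product on $W$. By \cite[Proposition 4]{hitchin}, a real $3$-space of harmonic cubics with this property is spanned by the zonal harmonics about the vertices of a regular icosahedron. Hence a subgroup $\Alt(5)$ of $S$ stabilizes $\Pi$. This subgroup commutes with $\kappa$ and $\tau$, and so with $t$.

\medskip\noindent\textbf{Step 6: $B=\mathrm{diag}(1,\omega,\omega^2)$.}
Let $F\cong\Alt(4)$ be the subgroup of $S=\SO(E)$ generated by the diagonal matrices and the cyclic permutation of the $x_i$. It commutes with $B$ up to cube roots of unity, so it commutes with $\kappa_2$ and $\hat B$. It remains to show that $F$ commutes with $\kappa_1$.

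For $f\in S^3(E)$ write $f'=f-\rho f$. Since $D^2=1$, a vector $(w,f)\in N$ is fixed by $U$ if and only if
\begin{equation}\label{eq:fix}
\kappa_1w=\tfrac14w+d_{12}f'\qquad\text{and}\qquad\hat Bf=d_{21}w-\tfrac14f'+\rho f.
\end{equation}
Let $Y$ be the space of solutions of the second equation alone, and note that $Y$ is $F$-invariant. By \eqref{eq:rho}, $\rho\hat B$ is the scalar $2/5$ on $\mathbf qE$. Together with $d_{21}\neq0$, this shows that the map
\[(w,f)\mapsto\hat Bf-d_{21}w+\tfrac14f'-\rho f\]
is onto $S^3(E)$. So $\dim Y=17-10=7$, and by \eqref{eq:eig} the fixed space $Y_1$ of $U$ is a hyperplane of $Y$.

The projection $Y_1\to W$ is injective. Indeed, if $w=0$ then \eqref{eq:fix} gives $f'=0$, and then $f=\rho\hat Bf=\frac25f$.

Let $g\in F$. The space $Y_1\cap gY_1$ has dimension at least $5$. For $(w,f)$ in it, both $\kappa_1w$ and $g\kappa_1g^{-1}w$ equal $\frac14w+d_{12}f'$. Hence the element $\kappa_1^{-1}g\kappa_1g^{-1}$ of the compact group $G_2$ fixes a $5$-dimensional subspace of $W$ pointwise. Its eigenvalues have the form $1,\zeta^{\pm1},\eta^{\pm1},(\zeta\eta)^{\pm1}$, and if five of these are $1$ then all are. So $g$ commutes with $\kappa_1$, as required.
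\end{proof}

Theorem \ref{thm:alt6} now follows from Propositions \ref{prop:list}, \ref{prop:easy6} and \ref{prop:row2}, together with Lemma \ref{lem:notmax}(1).

\section{$\Alt(7)$}\label{sec:alt7}

Every automorphism of $\Alt(7)$ preserves the class of $3$-cycles. So by Proposition \ref{prop:glue}, a subgroup $H\cong\Alt(7)$ is strongly imprimitive whenever $A$ has type $G_2G_2$. We treat the characteristics in decreasing order.

\begin{prop}
Suppose that $p\neq2,3$, and let $H\cong\Alt(7)$ be as in row 6, 7 or 9. Then $H$ is strongly imprimitive.
\end{prop}
\begin{proof}
Here $\chi(x)=14$, so $A$ has type $G_2G_2$ by Lemma \ref{lem:types}(1).
\end{proof}

\begin{prop}
Suppose that $p=7$, and let $H\cong\Alt(7)$ be as in row 8. Then $H$ is strongly imprimitive.
\end{prop}
\begin{proof}
Elements of $H$ of orders $2,3,4,5,6$ have traces $-8,5,0,-2,1$ respectively. In particular the stabilizer $H_1\cong\Alt(6)$ of the point $7$ is as in row 2. By Proposition \ref{prop:row2}, $C_G(H_1)$ is a subgroup $\Alt(4)$, $\Sym(4)$ or $\Alt(5)$ of $S=C_G(L)=\SO(E)$. Choose $F\cong\Alt(4)$ inside it. Choose an orthonormal basis of $E$ in which $F$ is generated by the diagonal matrices of $\SO(E)$ and the cyclic permutation of the coordinates.

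The involution $r=(1,2)(6,7)$ normalizes $L$, so it acts on $S$ as an element $j\in S$ with $j^2=1$. Then $rj$ centralizes $S$. The element $w=rt$ is a $3$-cycle on $\{5,6,7\}$, so it lies in $C_G(A)=K_1\times K_2$. As $t=(rj)(jw)$, the group $C_G(H_1)$ centralizes $jw$. Let $B$ be a matrix representing the $K_2$-component of $jw$, so that $jB$ represents that of $w$. Since $F$ commutes with $B$ up to scalars, we may take $B=\mathrm{diag}(1,\eta,\eta^2)$ with $\eta^3=1$.

The fixed space of $A\times\langle w\rangle$ on $\g$ has dimension $(248-3\cdot8+26\cdot5+6)/36=10$. An element of order dividing $3$ has a centralizer of dimension $14$, $8$ or $4$ in $G_2$, and of dimension $8$, $4$ or $2$ in $\PGL_3$. So the $K_2$-component of $w$ is regular of order $3$, and
\begin{equation}\label{eq:tr}
\tr(jB)=\tr(B^{-1}j)=0.
\end{equation}
As $j$ has trace $3$ or $-1$, we have $\eta\neq1$. In particular $C_G(H_1)\not\cong\Alt(5)$, as otherwise $B$ would be scalar.

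We claim that some element of order $3$ in $F$ commutes with $j$. This is clear if $j=1$. Otherwise $j=2mm^T-1$ for a unit vector $m=(m_1,m_2,m_3)^T$. Since $B$ and $B^{-1}$ have trace $0$, equation \eqref{eq:tr} gives
\[m_1^2+\eta m_2^2+\eta^2m_3^2=m_1^2+\eta^2m_2^2+\eta m_3^2=0.\]
Thus $m_1^2=m_2^2=m_3^2$, and $m$ spans the axis of an element of order $3$ in $F$. This proves the claim.

This element commutes with $r$, and hence with $H=\langle H_1,r\rangle$. So $C_G(H)$ is isomorphic to a non-trivial subgroup of $\Sym(4)$, and Lemma \ref{lem:notmax}(1) applies.
\end{proof}

\begin{prop}
Suppose that $p=3$, and let $H\cong\Alt(7)$ be as in row 10. Then $H$ is strongly imprimitive.
\end{prop}
\begin{proof}
The simple modules $6$ and $15=\Lambda^2(6)$ are those of a block of defect $1$. Its Brauer tree is a line with two edges and no exceptional vertex, so $15$ has no self-extensions. As $6$ is not a composition factor of $\g$, it follows that $15^{\oplus4}$ is a direct summand.

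The element $x$ acts on $6$ with blocks $3,1^3$, and so on $15$ with blocks $3^4,1^3$. Hence $x$ has at least twelve blocks of size $1$ on $\g$. By Lemma \ref{lem:types}(2), $A$ has type $G_2G_2$.
\end{proof}

These three propositions prove Theorem \ref{thm:alt7}.

\begin{proof}[Proof of Theorem \ref{thm:summary}]
For socles $F_4(q)$, $E_6(q)$ and ${}^2\!E_6(q)$ the statement follows from the classification in \cite{cravenF4}, and for $E_7(q)$ from \cite[Theorem 1.1]{cravenE7}. Let the socle be $E_8(q)$, and suppose that $(n,p)\neq(6,3)$. By Proposition \ref{prop:list}, $H=F^*(M)$ appears in Table \ref{tab:cases}. By Theorems \ref{thm:alt6} and \ref{thm:alt7}, $p$ is odd and either $H$ is strongly imprimitive or $C_G(H)\cong\Alt(5)$. This contradicts Lemma \ref{lem:notmax}(2).
\end{proof}

\begin{thebibliography}{99}
\bibitem{adl} J.~An, H.~Dietrich and A.~Litterick, \emph{Elementary abelian subgroups: from algebraic groups to finite groups}, arXiv:2303.02364.
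\bibitem{borovik} A.~Borovik, \emph{The structure of finite subgroups of simple algebraic groups}, Algebra i Logika \textbf{28} (1989), 249--279.
\bibitem{bfl} T.~Burness, T.~Feng and J.~Lu, \emph{Primitive flag-transitive generalized quadrangles}, arXiv:2610.38819.
\bibitem{carter} R.~Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.
\bibitem{cg1987} A.~Cohen and R.~Griess, \emph{On finite simple subgroups of the complex Lie group of type $E_8$}, Proc.\ Sympos.\ Pure Math.\ \textbf{47} (1987), 367--405.
\bibitem{cg1993} A.~Cohen and R.~Griess, \emph{Non-local Lie primitive subgroups of Lie groups}, Canad.\ J.\ Math.\ \textbf{45} (1993), 88--103.
\bibitem{craven} D.~Craven, \emph{Alternating subgroups of exceptional groups of Lie type}, Proc.\ London Math.\ Soc.\ \textbf{115} (2017), 449--501. Numbering as in arXiv:1509.00534.
\bibitem{cravenE7} D.~Craven, \emph{On the maximal subgroups of $E_7(q)$ and related almost simple groups}, arXiv:2201.07081.
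\bibitem{cravenF4} D.~Craven, \emph{The maximal subgroups of $F_4$, $E_6$ and ${}^2\!E_6$ and related almost simple groups}, Invent.\ Math.\ \textbf{234} (2023), 637--719.
\bibitem{frey1998} D.~Frey, \emph{Conjugacy of $\mathrm{Alt}_5$ and $\SL(2,5)$ subgroups of $E_8(\C)$}, Mem.\ Amer.\ Math.\ Soc.\ \textbf{133} (1998).
\bibitem{frey2016} D.~Frey, \emph{Embeddings of $\mathrm{Alt}_n$ and its perfect covers for $n\geq6$ in exceptional complex Lie groups}, J.\ Algebra \textbf{451} (2016), 1--45.
\bibitem{freyryba} D.~Frey and A.~Ryba, \emph{Conjugacy of embeddings of alternating groups in exceptional Lie groups}, Bull.\ Inst.\ Math.\ Acad.\ Sin.\ (N.S.) \textbf{13} (2018), 463--480.
\bibitem{gls} D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer.\ Math.\ Soc., 1998.
\bibitem{griess} R.~Griess, \emph{Elementary abelian $p$-subgroups of algebraic groups}, Geom.\ Dedicata \textbf{39} (1991), 253--305.
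\bibitem{griessryba} R.~Griess and A.~Ryba, \emph{Embeddings of $\PGL_2(31)$ and $\SL_2(32)$ in $E_8(\C)$}, with appendices by M.~Larsen and J.-P.~Serre, Duke Math.\ J.\ \textbf{94} (1998), 181--211.
\bibitem{hitchin} N.~Hitchin, \emph{Spherical harmonics and the icosahedron}, arXiv:0706.0088.
\bibitem{liebeckseitz} M.~Liebeck and G.~Seitz, \emph{Maximal subgroups of exceptional groups of Lie type, finite and algebraic}, Geom.\ Dedicata \textbf{35} (1990), 353--387.
\bibitem{litterick} A.~Litterick, \emph{On non-generic finite subgroups of exceptional algebraic groups}, Mem.\ Amer.\ Math.\ Soc.\ \textbf{253} (2018).
\bibitem{pachera} A.~Pachera, \emph{Embeddings of $\mathrm{PSL}_2(q)$ in exceptional groups of Lie type over a field of characteristic $\neq2,3$}, thesis, arXiv:2212.08505.
\bibitem{steinberg} R.~Steinberg, \emph{Torsion in reductive groups}, Adv.\ Math.\ \textbf{15} (1975), 63--92.
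\end{thebibliography}

\end{document}
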